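\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A closing lemma implies the Tits Alternative]{A closing lemma implies the Tits Alternative for nonpositively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finitely generated subgroup of the fundamental group of a closed nonpositively curved manifold of any dimension. We show that $H$ is virtually abelian or contains a free group of rank two, provided that its random elements satisfy a sublinear closing lemma. The same holds if a random limit point is joined by a geodesic to some point in the support of the harmonic measure. Nothing is assumed about flats, and $H$ need not contain an element of rank one. Whether one of these hypotheses always holds remains open. The proof combines Helly's theorem in the Tits cone with a counting argument showing that geodesics which follow a random walk approach each other exponentially fast.
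\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $\Gamma$ acts properly and cocompactly by isometries on a $\mathrm{CAT}(0)$ space $X$. Norin, Osajda and Przytycki \cite{NOP} proved that if $X$ is a $2$-dimensional complex, then all torsion subgroups of $\Gamma$ are finite. Hou, Izeki, Ji, Karlsson and Wu \cite{HIJKW} have now proved this for every $X$. The problem behind these results is the \emph{Tits Alternative}:

\begin{center}
\textbf{Question.} \emph{Is every subgroup of $\Gamma$ that does not contain $F_2$ virtually abelian?}
\end{center}
Here $F_2$ is the free group of rank two; see \cite{Bes,Cap} for the problem. The answer is positive for cube complexes \cite{SW} and for $2$-dimensional complexes \cite{OP}, and there is a version for visibility spaces \cite{JW}.

The Question is open already in its classical setting, where $X$ is a Riemannian manifold. There Ballmann and Eberlein \cite{BE} settled the case of $\Gamma$ itself. For subgroups, the answer is positive if $X$ is a symmetric space \cite{Tits}, or if the subgroup contains an element of rank one \cite[\S III.3]{Bal}. Rank Rigidity (see \cite{Bal}, and \cite{CLS} for singular spaces) concerns all of $X$, and does not describe the flats along which a given subgroup travels. We give an argument that needs no such description. It reduces the Question for manifolds, in all dimensions, to a weak closing lemma.

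\medskip

Here is the setting. From now on $X$ is a smooth, complete, simply connected Riemannian manifold of nonpositive curvature and dimension $n$, with a basepoint $o$, and $\Gamma$ acts on $X$ properly and cocompactly by isometries. A \emph{line} is a unit speed geodesic $\gamma\colon\R\to X$, and $\gamma^\pm\in\partial X$ are its endpoints. For $g\in\Gamma$, the set $\Min(g)$ consists of the points moved least by $g$. If $g$ has infinite order, this is the union of its axes.

Let $H<\Gamma$ be finitely generated and not virtually abelian. Fix a symmetric probability measure $\mu$ whose support $S$ is finite and generates $H$. Let $w_k=\omega_1\cdots\omega_k$ be the associated random walk, and put $p_k=w_ko$. The group $H$ is not amenable \cite[Cor B]{AB}. Since orbits of $\Gamma$ grow at most exponentially, Kesten's theorem \cite{Kes} shows that the drift $\ell=\lim d(o,p_k)/k$ is positive. By the theorem of Karlsson and Margulis \cite{KM}, almost surely there is a unit speed ray $c$ from $o$ with
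\begin{equation}\label{e:KM}
d(p_k,c(\ell k))=o(k).
\end{equation}
Let $\xi_+\in\partial X$ be its endpoint, let $\nu$ be the law of $\xi_+$, and let $\Lambda$ be the support of $\nu$. The set $\Lambda$ is $H$-invariant.

\begin{thm}\label{thm:main}
Let $H<\Gamma$ be finitely generated and not virtually abelian. Assume that
\begin{enumerate}[(i)]
\item for each $\eps>0$ we have $\limsup_{N\to\infty}\PP\big(d(o,\Min(w_N))\le\eps N\big)>0$, or
\item with positive probability $\xi_+$ is joined by a line to some point of $\Lambda$.
\end{enumerate}
Then $H$ contains $F_2$.
\end{thm}

Condition (i) is a closing lemma. The comparison angles of the broken geodesic through the points $w_N^jo$, $j\in\Z$, always tend to $\pi$ in probability (see Lemma~\ref{lem:walk} and its proof), and (i) asks that this broken geodesic has a chance to be sublinearly close to an axis. Condition (ii) holds if $H$ has an element of rank one, and also if $X$ is a symmetric space. So the theorem contains both known cases above, and its proof does not use linearity.

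Theorem~\ref{thm:main} falls short of the full Tits Alternative, since we do not know whether (i) or (ii) always holds. We use them only to replace half-planes that are asymptotically flat by half-planes that are exactly flat. What the theorem gives unconditionally is the following description of a possible counterexample.

\begin{cor}\label{cor:tri}
Let $G<\Gamma$ be any subgroup. Then $G$ is virtually abelian, or $G$ contains $F_2$, or else $G$ has finitely generated subgroups $H$ that are not virtually abelian, and for each such $H$ and each $\mu$ there is $\eps>0$ with
\[
\PP\big(d(o,\Min(w_N))>\eps N\big)\to1.
\]
\end{cor}

\begin{proof}
If all finitely generated subgroups of $G$ are virtually abelian, then so is $G$, by \cite[II.7.5]{BH}. Otherwise apply Theorem~\ref{thm:main}(i).
\end{proof}

Condition (ii) can hold for purely topological reasons.

\begin{cor}\label{cor:sep}
Let $H$ be as in Theorem~\ref{thm:main}. If $\Gamma$ has an element of rank one and $\partial X-\Lambda$ is disconnected, then $H$ contains $F_2$.
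\end{cor}

\begin{proof}
Let $\eta\in\Lambda$. The set $E$ of points joined to $\eta$ by a line is a continuous image of $X$, so it is connected. Endpoints of rank one axes of $\Gamma$ are dense in $\partial X$, and each of them is joined to all other points of $\partial X$ \cite[\S III.3]{Bal}. Thus $E$ meets every component of $\partial X-\Lambda$. Hence $E$ meets $\Lambda$, and (ii) holds.
\end{proof}

The smoothness of $X$ enters mainly through the next result, which may be useful elsewhere. In its statement and below, $N$ runs through a sequence of integers tending to infinity, and all terms $o(\cdot)$ are uniform in the words and times involved. We write $w_k,p_k$ also for the prefixes of a word $W\in S^N$ and their orbit points.

A \emph{shadowing family} consists of sets $\W\subset S^N$ with $\PP(\W)\ge e^{-o(N)}$, and lines $\gamma_W$ for $W\in\W$, such that
\begin{equation}\label{e:shadow}
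d(p_k,\gamma_W(\ell k))=o(N)\quad\text{for }0\le k\le N.
\end{equation}
A shadowing family is \emph{derived} from another one if it is obtained by passing to a subsequence, to subsets of $\W$, and to subwords. A subword $\omega_{k+1}\cdots\omega_{k'}$ is given the line $t\mapsto w_k^{-1}\gamma_W(\ell k+t)$, for one of the words $W$ from which it comes. We equip the unit tangent bundle $T^1X$ with the Sasaki metric.

\begin{thm}\label{thm:exp}
From any shadowing family one can derive a shadowing family with the following property, for some $\chi>0$. If $W,W'\in\W$ have the same first $k$ letters, then their lines $\gamma,\gamma'$ satisfy
\[
d(\dot\gamma(t),\dot\gamma'(t))\le e^{o(N)}\max\big\{d(\dot\gamma(0),\dot\gamma'(0)),\ e^{-\chi(\ell k-t)}\big\}\quad\text{for }0\le t\le\ell k.
\]
\end{thm}

This is a finitary relative of Ledrappier's invariance principle \cite{Led}, by which directions with zero Lyapunov exponent carry no entropy. Its proof uses Kaimanovich's description of Lyapunov regularity \cite{Kai}, and coarse differentiation in the sense of \cite{EFW}.

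\medskip

\noindent\textbf{Idea of proof of Theorem~\ref{thm:main}.}
As in proofs of Rank Rigidity, we choose an extremal closed invariant set $Z\subset\partial X$. Ours consists of those points of the convex hull of $\Lambda$ whose largest angular distance to $\Lambda$ is as small as possible. Suppose that $H$ does not contain $F_2$. The failure of ping-pong on $Z$ gives, between any $\xi,\eta\in\Lambda$, a point $\zeta\in Z$ whose distance to $\eta$ falls below this largest distance by a prescribed small amount $\delta$. Fix $\xi$ and vary $\eta$. If all the points $\zeta$ were within $o(\sqrt\delta)$ of each other, then Helly's theorem would produce a point better than those of $Z$, which is absurd. To bring them together, we use (i) or (ii) to place $\zeta$ at infinity of a flat half-plane whose boundary line follows a typical word. By Theorem~\ref{thm:exp}, lines of words with a common prefix are exponentially close. Flat half-planes diverge at most exponentially, so they stay close on an entire sector. Applying this twice gives the required estimate.

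\medskip

\noindent\textbf{Organisation.}
Section~\ref{sec:cone} collects facts about the boundary and defines $Z$. Section~\ref{sec:pairs} constructs a free subgroup from a suitable shadowing family, assuming two statements that are proved in Sections~\ref{sec:helly} and~\ref{sec:sectors}. Section~\ref{sec:families} finds such a family under (i) or (ii). Theorem~\ref{thm:exp} is proved last, in Section~\ref{sec:exp}.

\section{The cone at infinity}\label{sec:cone}

Let $C$ be the Euclidean cone over $\partial X$ with its angular metric $\angle$. It is a complete $\mathrm{CAT}(0)$ space \cite[II.3.14, II.9.13]{BH}, and we identify $\partial X$ with its unit sphere. We denote the distance in $C$ by $|u-v|$, and put $\ip uv=|u||v|\cos\angle(u,v)$. A point $v\in C$ is a class of asymptotic rays of constant speed $|v|$. The ray in this class starting at $p\in X$ is written $t\mapsto p+tv$.

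Convexity in $C$ always refers to this metric. Closedness, compactness and limits always refer to the coarser \emph{cone topology}, for which $v\mapsto o+v$ is a homeomorphism $C\to X$. Points of $\partial X$ at angle $\pi$ are \emph{antipodes}, and $b_\xi$ is a Busemann function of $\xi\in\partial X$. We use the following standard facts; see \cite[II.2, II.8, II.9]{BH} for (a)--(d).

\begin{enumerate}[(a)]
\item We have $|u-v|=\sup_{t>0}d(p+tu,p+tv)/t$. Hence $|u-v|$ is lower semicontinuous and $\ip uv$ is upper semicontinuous on $C\times C$.

\item For $\xi\in\partial X$, the function $-\ip{\cdot}{\xi}$ is a Busemann function on $C$, so it is convex and $1$-Lipschitz. If $\xi,\eta$ are antipodes, then $\ip v\xi+\ip v\eta\le0$.

\item The convex function $t\mapsto b_\xi(p+tv)$ has slope $-\ip v\xi$ at infinity. In particular $b_\xi(p+v)\le b_\xi(p)-\ip v\xi$.

\item Call $v$ \emph{parallel} to a line $\gamma$ if $\ip v{\gamma^-}+\ip v{\gamma^+}=0$. The function $b_{\gamma^-}+b_{\gamma^+}$ is minimal exactly on the parallel set of $\gamma$, which splits off $\gamma$ as a factor. So by (c), for such $v$ the map $(t,\tau)\mapsto\gamma(t)+\tau v$, where $\tau\ge0$, is an affine map onto a flat half-plane, or onto $\gamma$. For fixed $\tau$ it is a line parallel to $\gamma$.

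\item ($\pi$-convergence \cite{PS}.) Suppose that $g_io\to\xi$ and $g_i^{-1}o\to\eta$, where $g_i\in\Gamma$ and $\xi,\eta\in\partial X$. If $v_i\to v$ and $g_iv_i\to v'$ in $C$, then $\ip{v'}\xi\ge-\ip v\eta$.

\item (Helly's theorem.) A family of compact convex subsets of $C$ has a common point if every $n+1$ of them have one. Indeed, $C$ has geometric dimension at most $n$ \cite[Thm C]{Kle}, so this holds for finite families by \cite[Prop 5.3]{Kle} or \cite[Thm 1.1]{I}.
\end{enumerate}

By iterating convex combinations, we find for any $v_0,\dots,v_n\in C$ a point $v$ of their convex hull with $f(v)\le\frac1{n+1}\sum f(v_i)$ for all convex functions $f$. We call $v$ their \emph{average}.

Extend the random walk to all $k\in\Z$, so that $w_0=1$ and $w_k=w_{k-1}\omega_k$. As $k\to-\infty$, the points $p_k$ follow a ray as in \eqref{e:KM}, with endpoint $\xi_-$. The points $\xi_\pm$ are independent, and both have law $\nu$. The shift of the sequence $(\omega_k)$ is ergodic and replaces $\xi_\pm$ by $\omega_1^{-1}\xi_\pm$.

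\begin{lem}\label{lem:walk}
\begin{enumerate}[(1)]
\item Almost surely $b_{\xi_-}(p_k)-b_{\xi_-}(o)=\ell k+o(k)$ as $k\to+\infty$, and $\xi_\pm$ are antipodes.
\item Every nonempty open $H$-invariant subset of $\Lambda\times\Lambda$ has full measure for $\nu\times\nu$.
\item For all $\xi,\eta\in\Lambda$ there are $g_i\in H$ with $g_io\to\xi$ and $g_i^{-1}o\to\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The increments $b_{\xi_-}(p_k)-b_{\xi_-}(p_{k-1})$ are bounded, stationary and ergodic. Their average over negative times is $\ell$, hence so is their average over positive times. By \eqref{e:KM} and (c) this means $\ip{\xi_-}{\xi_+}=-1$, which proves (1). Part (2) follows from the ergodicity of the shift.

With probability tending to $1$, the point $w_No$ is close in $X\cup\partial X$ to $p_{\lfloor N/2\rfloor}$, which depends only on the first half of the word. In the same way $w_N^{-1}o$ is close to a point that depends only on the second half. So the law of $(w_No,w_N^{-1}o)$ converges to $\nu\times\nu$, which gives (3).
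\end{proof}

For $v\in C$ put
\[
\phi(v)=\sup_{\eta\in\Lambda}\big(-\ip v\eta\big).
\]
This function is $H$-invariant, convex, lower semicontinuous and positively homogeneous. Let $C_\Lambda$ be the smallest closed convex subcone of $C$ containing $\Lambda$.

\begin{lem}\label{lem:positive}
The function $\phi$ is positive on $C_\Lambda\cap\partial X$.
\end{lem}

\begin{proof}
Suppose that the set $Z_0=\{\zeta\in C_\Lambda\cap\partial X:\phi(\zeta)\le0\}$ is nonempty. For $\zeta\in Z_0$, the function $\ip{\cdot}{\zeta}$ is nonnegative on $\Lambda$, and so on $C_\Lambda$. Taking averages, we see that any $n+1$ of the sets
\[
\big\{v\in C_\Lambda: |v|\le1,\ \ip v\zeta\ge\tfrac1{n+1}\big\},\qquad\zeta\in Z_0,
\]
intersect. By (f) they all intersect. Let $z\in C_\Lambda\cap\partial X$ be the direction of the unique point of their intersection nearest to $0$. Every isometry preserving $\Lambda$ fixes $z$. This applies to $H$, and also to the centraliser of $H$ in $\Gamma$, which fixes $\Lambda$ pointwise.

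We now use a standard pigeonhole argument, compare \cite{Swe}. Let $c$ be the ray from $o$ to $z$. Each $s\in S$ has bounded displacement along $c$. Choose $g_i\in\Gamma$ with $g_i^{-1}c(i)$ bounded. By properness, $g_i^{-1}sg_i$ is independent of $i$, for all $s\in S$, along a subsequence starting at some $i_0$. Then $h_i=g_{i_0}g_i^{-1}$ centralises $H$, and so it fixes $z$. The rays $h_ic(i+\cdot)$ subconverge to a line that ends at $z$ and along which each $s\in S$ has bounded displacement. Its other endpoint $z'$ is therefore fixed by $H$.

The map $h\mapsto b_{z'}(ho)-b_{z'}(o)$ is a homomorphism $H\to\R$. Since $\mu$ is symmetric, we get $b_{z'}(p_k)=o(k)$ and hence $\ip{z'}{\xi_+}=0$ almost surely. By (a), the function $\ip{z'}{\cdot}$ is nonnegative on $\Lambda$, and so on $C_\Lambda$. This contradicts $\ip{z'}z=-1$.
\end{proof}

\begin{defin}
Let $a_0\in(0,1]$ be the minimum of $\phi$ on $C_\Lambda\cap\partial X$, and let $Z$ be the set where it is attained. It is nonempty, compact and $H$-invariant. For $0<a<a_0$ and $\xi,\eta\in\Lambda$, let
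\[
Z_a(\xi,\eta)=\{\zeta\in Z:\ip\zeta\xi\ge a,\ \ip\zeta\eta\ge-a\}.
\]
\end{defin}

By (a), the condition $\zeta\in Z_a(\xi,\eta)$ is closed in $(\zeta,\xi,\eta)$.

\section{Free pairs}\label{sec:pairs}

A shadowing family is \emph{special} if
\begin{itemize}
\item each $\gamma_W$ is an axis of an element of $H$, or has both endpoints in $\Lambda$, and
\item each of $\gamma_W^\pm$ is at angle $o(1)$ from a point of $\Lambda$.
\end{itemize}
A family derived from a special one is special. The goal of this section is the following.

\begin{prop}\label{prop:free}
If there is a special shadowing family, then $H$ contains $F_2$.
\end{prop}

The free subgroup will come from ping-pong on $Z$.

\begin{lem}\label{lem:pingpong}
If $Z_a(\xi,\eta)$ is empty for some $0<a<a_0$ and $\xi,\eta\in\Lambda$, then $H$ contains $F_2$.
\end{lem}

\begin{proof}
The pairs $(\xi,\eta)$ with $Z_a(\xi,\eta)=\emptyset$ form an open invariant set, which has full measure by Lemma~\ref{lem:walk}(2). So there are $\xi_1,\dots,\xi_4\in\Lambda$ with $Z_a(\xi_j,\xi_k)=\emptyset$ for all $j\ne k$. Consider the compact sets $A_j=\{\zeta\in Z:\ip\zeta{\xi_j}\ge a\}$. They are nonempty: take $\zeta\in Z$ and $\eta\in\Lambda$ with $-\ip\zeta\eta>a$, and apply (e) to a sequence given by Lemma~\ref{lem:walk}(3) for $(\xi_j,\eta)$.

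For $k\ne j$ we have $\ip{\cdot}{\xi_k}<-a$ on $A_j$. In particular the $A_j$ are disjoint. Since this inequality is an open condition, it holds on disjoint compact neighbourhoods $U_j$ of $A_j$ in $Z$. Take $g_i\in H$ with $g_io\to\xi_1$ and $g_i^{-1}o\to\xi_2$. By (e), for large $i$ the element $g=g_i$ satisfies
\[
g(U_1\cup U_3\cup U_4)\subset U_1,\qquad g^{-1}(U_2\cup U_3\cup U_4)\subset U_2.
\]
Choose $h$ in the same way for $\xi_3,\xi_4$. A nonempty reduced word in $g,h$ maps three of the four sets $U_j$ into a single one, so it is not the identity.
\end{proof}

Fix $\delta\in(0,a_0)$ and put $a=a_0-\delta$. For $r,\lambda>0$ consider the following properties.

\begin{description}
\item[$\mathbf A(r)$] For all $\xi,\eta\in\Lambda$ there are $\zeta\in Z_a(\xi,\eta)$ and $x\in C$ with $|x-\zeta|\le r$ and $\phi(x)\le\ip x\xi$.
\item[$\mathbf B(\lambda)$] There are $\xi\in\Lambda$, a point $u\in C$ with $\ip u\xi\ge a+\lambda$, and a dense set $D\subset\Lambda$ of antipodes of $\xi$, such that for each $\eta\in D$ some $\zeta_\eta\in Z_a(\xi,\eta)$ satisfies $|u-\zeta_\eta|\le\lambda$.
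\end{description}
The essential point of $\mathbf B(\lambda)$ is that $u$ does not depend on $\eta$. The next two statements let us pass back and forth between these properties. We prove them in Sections~\ref{sec:helly} and~\ref{sec:sectors}, respectively.

\begin{lem}\label{lem:BA}
If $\mathbf B(\lambda)$ holds, then $\mathbf A(2\sqrt{\lambda\delta})$ holds, and $\lambda\ge\frac1{2n+2}$.
\end{lem}

\begin{prop}\label{prop:AB}
Suppose that there is a special shadowing family. Then there is $K>0$, independent of $\delta$, such that $\mathbf A(r)$ implies $\mathbf B(Kr)$ for all $0<r\le1$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Choose $\delta$ so small that $r=2\sqrt{K\delta}$ satisfies $r\le1$ and $Kr<\frac1{2n+2}$. If $H$ does not contain $F_2$, then by Lemma~\ref{lem:pingpong} property $\mathbf A(1)$ holds, with $x=0$. We obtain in turn $\mathbf B(K)$, $\mathbf A(r)$ and $\mathbf B(Kr)$. The last property contradicts the lower bound in Lemma~\ref{lem:BA}.
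\end{proof}

\section{Applying Helly's theorem}\label{sec:helly}

\begin{proof}[Proof of Lemma~\ref{lem:BA}]
Write $\beta_\eta=-\ip{\cdot}{\eta}$. For $\eta\in D$ we have
\begin{equation}\label{e:beta}
\beta_\eta(u)\ge a+\lambda,\qquad\beta_\eta(\zeta_\eta)\le a,\qquad\beta_\eta\le a+\delta\ \text{ on }Z.
\end{equation}
The first inequality follows from (b), and the last one from $\phi=a_0$ on $Z$.

\smallskip
\noindent\textbf{Step 1.} \emph{For $\eta,\eta'\in D$ we have $|\zeta_\eta-\zeta_{\eta'}|^2\le4\lambda\delta$.}
\smallskip

If $\lambda\le\delta$, this is the triangle inequality through $u$. Otherwise, let $m$ be the midpoint of $\zeta_\eta$ and $\zeta_{\eta'}$ in $C$. By \eqref{e:beta} and convexity, $\beta_\eta(m)\le a+\delta/2$, and so $|u-m|\ge\lambda-\delta/2$. On the other hand, the $\mathrm{CAT}(0)$ inequality gives $|u-m|^2\le\lambda^2-\frac14|\zeta_\eta-\zeta_{\eta'}|^2$. The claim follows.

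\smallskip
For the rest of the proof, let $x$ be one of the points $\zeta_\eta$, and let $r=2\sqrt{\lambda\delta}$.

\smallskip
\noindent\textbf{Step 2.} \emph{Property $\mathbf A(r)$ holds.}
\smallskip

By Step 1 and the density of $D$, for every $\eta\in\Lambda$ the set $Z_a(\xi,\eta)$ has a point within distance $r$ of $x$. Let $\xi',\eta'\in\Lambda$ and $\eps>0$. Since $\phi(x)=a_0$ and $\beta_\eta(x)$ is lower semicontinuous in $\eta$, there is $\eta_1\in D$ with $\beta_{\eta_1}(x)>a_0-\eps$. Choose $g_i\in H$ with $g_io\to\xi'$ and $g_i^{-1}o\to\eta_1$, and choose $\zeta_i\in Z_a(\xi,g_i^{-1}\eta')$ within distance $r$ of $x$. Pass to a subsequence with $g_ix\to x'$ and $g_i\zeta_i\to\zeta'$.

Since $\xi$ is an antipode of $\eta_1$, fact (e) gives $g_i\xi\to\xi'$. Thus $\zeta'\in Z_a(\xi',\eta')$. Moreover $x'\in Z$ and $|x'-\zeta'|\le r$, and (e) gives $\ip{x'}{\xi'}\ge a_0-\eps$. Taking a further limit as $\eps\to0$, we obtain such a pair with $\ip{x'}{\xi'}\ge a_0=\phi(x')$.

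\smallskip
\noindent\textbf{Step 3.} \emph{We have $\lambda\ge\frac1{2n+2}$.}
\smallskip

For $\eta\in D$ consider the compact convex set
\[
Q_\eta=\big\{v\in C_\Lambda:|v|\le1,\ \ip vx\ge1-2\lambda\delta,\ \beta_\eta(v)\le a_0-\tfrac\delta{n+1}\big\}.
\]
By Step 1 and \eqref{e:beta}, the average of $\zeta_{\eta_0},\dots,\zeta_{\eta_n}$ lies in $Q_{\eta_0}\cap\dots\cap Q_{\eta_n}$, for any $\eta_0,\dots,\eta_n\in D$. By (f), some $v$ lies in all the $Q_\eta$. As $D$ is dense, semicontinuity gives $\phi(v)\le a_0-\frac\delta{n+1}$. But by the definition of $a_0$,
\[
\phi(v)\ge a_0|v|\ge a_0\ip vx\ge a_0-2\lambda\delta.\qedhere
\]
\end{proof}

\section{Half-planes share sectors}\label{sec:sectors}

Let $\varphi^t$ be the geodesic flow on $T^1X$. By cocompactness we can fix $b\ge1$ with the following properties.
\begin{itemize}
\item For $T\ge1$ and $|t|\le T$, the first and second derivatives of $\varphi^t$ are bounded by $e^{bT}$.
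\item The sectional curvature is at least $-b^2$. So the derivative of $\exp\colon TX\to X$ at a vector $V$ has norm at most $2e^{b|V|}$.
\item For $\Delta\ge0$ and $s\ge1$, any subset of $X$ of diameter at most $\Delta$ can be partitioned into at most $e^{b(\Delta+s)}$ sets of diameter at most $e^{-s}$.
\end{itemize}

We will use the following version of the pigeonhole principle.

\begin{lem}\label{lem:pigeon}
Let $\W\subset S^N$. For $j=1,\dots,m$, let $0\le k_j\le N$ and $y_j\colon\W\to X$. Suppose that $d(y_j(W),y_j(W'))\le\Delta$ whenever $W,W'$ have the same first $k_j$ letters. Then for each $s\ge1$ there is a subset of $\W$, of probability at least $e^{-bm(\Delta+s)}\PP(\W)$, on which the same holds with $e^{-s}$ in place of $\Delta$.
\end{lem}

\begin{proof}
For each $j$ and each prefix of length $k_j$, partition the corresponding values of $y_j$ as above, and choose one part uniformly at random, independently of the other choices. Keep the words all of whose $m$ values lie in the chosen parts. Each word is kept with probability at least $e^{-bm(\Delta+s)}$, so some choice works.
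\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:AB}]
We can assume that our special family satisfies the conclusion of Theorem~\ref{thm:exp}. Put $K=4b/\chi$ and $\lambda=Kr$, and suppose that $\mathbf A(r)$ holds. We drop the subscript $W$, and mark the objects attached to a second word $W'$ with a prime.

\smallskip
\noindent\textbf{Step 1.} \emph{For each $W\in\W$ there are $\zeta\in Z$ and $x\in C$, both parallel to $\gamma$, with}
\begin{equation}\label{e:data}
|x-\zeta|\le r,\qquad\ip\zeta{\gamma^-}=a+o(1),\qquad\phi(x)\le\ip x{\gamma^-}+o(1).
\end{equation}

If $\gamma^\pm\in\Lambda$, apply $\mathbf A(r)$ to $(\gamma^-,\gamma^+)$. Both resulting points $v=\zeta,x$ satisfy $\ip v{\gamma^-}+\ip v{\gamma^+}\ge0$, so they are parallel to $\gamma$ by (b).

Otherwise, some $g\in H$ translates $\gamma$ towards $\gamma^+$. Apply $\mathbf A(r)$ to points of $\Lambda$ at angle $o(1)$ from $\gamma^-$ and $\gamma^+$. We get $\zeta\in Z$ and $x$ with
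\[
|x-\zeta|\le r,\quad\ip\zeta{\gamma^\mp}\ge\pm a-o(1),\quad\phi(x)\le\ip x{\gamma^-}+o(1).
\]
Replace $(\zeta,x)$ by an accumulation point of $g^{-j}(\zeta,x)$ as $j\to\infty$. These inequalities persist by semicontinuity. If $v$ is one of the two old points and $\bar v$ is the new one, then (e) and (a) give $\ip{\bar v}{\gamma^-}\ge-\ip v{\gamma^+}\ge-\ip{\bar v}{\gamma^+}$. So $\bar v$ is parallel to $\gamma$, and \eqref{e:data} follows.

\smallskip
By (d), the path $\tau\mapsto\gamma(-\lambda\tau)+\tau\zeta$ is a ray. Let $u\in C$ be its class. Then
\begin{equation}\label{e:u}
|u-\zeta|=\lambda,\qquad\ip u{\gamma^-}=a+\lambda+o(1).
\end{equation}
In Steps 2 and 3 we arrange that $u$, as seen from $p_k$, almost depends only on the first $k$ letters. Fix $\rho>0$, small in terms of $r,b,\chi,\ell$, and put
\[
h=\rho N,\qquad L=\lceil\rho^2N\rceil,\qquad R=\rho^3N,\qquad s=2brR.
\]
Consider the following lines parallel to $\gamma$:
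\[
y(t)=\gamma(t)+hx,\qquad z(t)=\gamma(t)+Rx.
\]
Let $V(t)$ be the tangent vector at $z(t)$ with $\exp V(t)=\gamma(t)+R\zeta$. By (a) we have $|V|\le rR$. The lines $z$ and $\gamma+R\zeta$ bound a flat strip, possibly degenerate, so $V$ is a parallel vector field along $z$.

\smallskip
\noindent\textbf{Step 2.} \emph{After passing to a subset of $\W$ of probability at least $e^{-O(\rho N)-o(N)}$, any two words satisfy}
\begin{equation}\label{e:initial}
d(\dot\gamma(0),\dot\gamma'(0))\le e^{-s},\qquad d(V(0),V'(0))\le e^{-s},
\end{equation}
\emph{and any two words with the same first $jL$ letters, where $j\ge0$, satisfy}
\begin{equation}\label{e:apex}
d(y(\ell jL),y'(\ell jL))\le e^{-s}.
\end{equation}

Since $|x|\le2$, the vectors $\dot\gamma(0),V(0)$ and the point $y(0)$ range over sets that can be covered by $e^{O(\rho N)}$ sets of diameter $e^{-s}$. So by the usual pigeonhole principle we can assume that all pairs of words satisfy \eqref{e:initial}, as well as $d(y(0),y'(0))\le1$ and $|\ip x{\gamma^-}-\ip{x'}{\gamma'^-}|\le1/N$.

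Let $W,W'$ have the same first $k$ letters. We claim that $d(y(\ell k),y'(\ell k))=o(N)$. Let $\beta$ be the Busemann function of $\gamma'^+$ with $\beta(\gamma'(t))=-t$. As $\gamma'^+$ is at angle $o(1)$ from $\Lambda$, we obtain from \eqref{e:data} that
\[
-\ip x{\gamma'^+}\le\phi(x)+o(1)\le\ip{x'}{\gamma'^-}+o(1).
\]
Both $\gamma(\ell k)$ and $\gamma'(\ell k)$ are within $o(N)$ of $p_k$. So by (c) and (d),
\[
\beta(y(\ell k))\le-\ell k+h\ip{x'}{\gamma'^-}+o(N)=\beta(y'(\ell k))+o(N).
\]
Hence $y(\ell k)$ is within $o(N)$ of a point $q$ of the horoball $\{\beta\le\beta(y'(\ell k))\}$, and $d(y'(0),q)\le\ell k+o(N)$. The projection of $y'(0)$ to this horoball is $y'(\ell k)$. Therefore
\[
d(y'(\ell k),q)^2\le d(y'(0),q)^2-(\ell k)^2=o(N^2),
\]
which proves the claim.

Now apply Lemma~\ref{lem:pigeon} to the points $y(\ell jL)$. There are $O(\rho^{-2})$ of them and $s=O(\rho^3N)$, so we obtain \eqref{e:apex} at the stated cost.

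\smallskip
\noindent\textbf{Step 3.} \emph{If $W,W'$ have the same first $k\ge N/3$ letters, then}
\begin{equation}\label{e:close}
d(p_k+u,p_k+u')=o(1).
\end{equation}

Call two points or vectors \emph{close} if their distance is at most $e^{-s+o(N)}$. Put $t_0=\ell k-s/\chi$, and let $jL$ be the largest multiple of $L$ not exceeding $k$. By Theorem~\ref{thm:exp} and \eqref{e:initial}, the points $\gamma(t_0),\gamma'(t_0)$ are close. By \eqref{e:apex} and the convexity of the metric, the geodesic from $\gamma(t_0)$ to $y(\ell jL)$ is pointwise close to its primed version. By (d), the point at fraction $R/h$ of this geodesic is $z(t_1)$, where
\[
t_1=t_0+\frac Rh(\ell jL-t_0)\ge t_0-\frac{\ell LR}h\ge\ell k-\frac{2s}\chi=\ell k-\lambda R.
\]
The second inequality holds because $\rho$ is small. For the same reason $t_2=\ell k-\lambda R$ is positive. The points $z(0),z'(0)$ are also close, by \eqref{e:initial} and \eqref{e:apex} with $j=0$. So $z$ and $z'$ are close on all of $[0,t_1]$.

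The ruled strip between $z$ and $z'$ over $[0,t_2]$ thus has area at most $e^{-s+o(N)}$. Since the curvature is bounded, the holonomy around it differs from the identity by at most $e^{-s+o(N)}$. The fields $V,V'$ are parallel, have length $O(N)$, and are close at time $0$. Hence they are close at time $t_2$, and
\[
d(\exp V(t_2),\exp V'(t_2))\le e^{brR-s+o(N)}=e^{-s/2+o(N)}\le1
\]
for large $N$. But $\exp V(t_2)=\gamma(\ell k-\lambda R)+R\zeta=\gamma(\ell k)+Ru$. By \eqref{e:shadow} we get $d(p_k+Ru,p_k+Ru')=o(N)$. Dividing by $R$ and using convexity gives \eqref{e:close}.

\smallskip
\noindent\textbf{Step 4.} \emph{Property $\mathbf B(\lambda)$ holds.}
\smallskip

Let $\rho$ tend to $0$ sufficiently slowly with $N$. We obtain sets $\W$ of probability $e^{-o(N)}$ on which \eqref{e:close} holds. Choose $W$ according to $\PP$ conditioned on $\W$, and independently a uniformly random integer $k\in[N/3,2N/3]$. Consider the shifted sequence of letters $(\omega_{k+i})_{i\in\Z}$, padded arbitrarily, together with $w_k^{-1}(\gamma^-,\gamma^+,u,\zeta)$. These data lie in a compact space. Let $(\bar\omega,\bar\xi,\bar\eta,\bar u,\bar\zeta)$ be a subsequential limit in law.

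The relative entropy of the law of $W$ with respect to $\PP$ is $-\log\PP(\W)=o(N)$. Fix $m$. By the chain rule and Pinsker's inequality, the conditional law of $(\omega_{k+1},\dots,\omega_{k+m})$, given $k$ and the first $k$ letters, is at expected total variation distance $o(1)$ from $\mu^{\otimes m}$. The same is true with $k-m$ in place of $k$. By \eqref{e:close}, the point $w_k^{-1}u$ differs by $o(1)$, in the cone topology, from a function of $k$ and the first $k$ letters. Consequently $\bar\omega$ is a sequence of independent letters of law $\mu$, and $(\bar\omega_i)_{i\ge1}$ is independent of the pair $((\bar\omega_i)_{i\le0},\bar u)$.

Let $\bar p_i$ and $\bar\xi_\pm$ be the orbit points and limit points of $\bar\omega$. By \eqref{e:shadow} and telescoping, the average over $k$ of $b_{\gamma^+}(p_{k+m})-b_{\gamma^+}(p_k)$ is $-\ell m+o(1)$. So $b_{\bar\eta}(\bar p_m)-b_{\bar\eta}(o)$ has expectation $-\ell m$. Divide by $m$ and let $m\to\infty$. By \eqref{e:KM}, (c) and bounded convergence, $\ip{\bar\eta}{\bar\xi_+}$ has expectation $1$. Thus $\bar\eta=\bar\xi_+$ almost surely, and in the same way $\bar\xi=\bar\xi_-$.

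It follows that $\bar\eta$ has law $\nu$ and is independent of $(\bar\xi,\bar u)$, and that almost surely $\bar\xi\in\Lambda$ is an antipode of $\bar\eta$. By \eqref{e:data}, \eqref{e:u} and (a), almost surely
\[
\bar\zeta\in Z_a(\bar\xi,\bar\eta),\qquad|\bar u-\bar\zeta|\le\lambda,\qquad\ip{\bar u}{\bar\xi}\ge a+\lambda.
\]
By Fubini's theorem, almost every value of $(\bar\xi,\bar u)$ satisfies $\mathbf B(\lambda)$, with a set $D$ of full measure. Such a set is dense in $\Lambda$.
\end{proof}

\section{Constructing shadowing families}\label{sec:families}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:free}, it is enough to find a special shadowing family. For each $j\ge1$, by \eqref{e:KM} and Lemma~\ref{lem:walk}(1), the event $G(N,j)$ that
\[
\max_{0\le k\le N}d(p_k,o+\ell k\xi_+)\le\frac Nj\quad\text{and}\quad|b_{\xi_-}(p_N)-b_{\xi_-}(o)-\ell N|\le\frac Nj
\]
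has probability tending to $1$ as $N\to\infty$.

Under (i), let $E(N,j)$ be the event that $d(o,\Min(w_N))\le N/j$. Under (ii), let $E(N,j)$ be the event that some line from $\Lambda$ to $\xi_+$ passes within $N/j$ of $o$. In both cases $\limsup_N\PP(E(N,j))>0$. So we can choose $N=N_j\to\infty$ with $\PP(E(N,j)\cap G(N,j))\ge e^{-N/j}$. Let $\W$ be the set of words $\omega_1\cdots\omega_N$ that occur in this intersection. For each $W\in\W$ fix one such sample path, with $\xi_\pm\in\Lambda$.

Under (ii), let $\gamma_W$ be the given line, parametrised so that $d(o,\gamma_W(0))=o(N)$. It is asymptotic to the ray from $o$ to $\xi_+$, so \eqref{e:shadow} holds. The family is special.

Under (i), the element $g=w_N$ moves the point of $\Min(g)$ nearest to $o$ by $\ell N+o(N)>0$. Let $\gamma=\gamma_W$ be the axis of $g$ with $\gamma(0)$ equal to that point, oriented in the direction of translation. Then $d(\gamma(\ell N),p_N)=o(N)$, and \eqref{e:shadow} follows by convexity. The convex function $b_{\xi_-}\circ\gamma$ has average slope $1-o(1)$ on $[0,\ell N]$, so $-\ip{\xi_-}{\gamma^+}\ge1-o(1)$. By (e), any accumulation point of $g^{-i}\xi_-$ as $i\to\infty$ is at angle $o(1)$ from $\gamma^-$, and it lies in $\Lambda$. Similarly, $b_{\xi_+}\circ\gamma$ has average slope $-1+o(1)$ on $[0,\ell N]$, so $-\ip{\xi_+}{\gamma^-}\ge1-o(1)$. Hence the points $g^i\xi_+$ accumulate at a point of $\Lambda$ at angle $o(1)$ from $\gamma^+$. Again the family is special.
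\end{proof}

\section{Shadowing lines converge exponentially}\label{sec:exp}

The proof of Theorem~\ref{thm:exp} has three steps. We first pass to subwords along which the derivative of the geodesic flow has well-defined exponents. We then use Lemma~\ref{lem:pigeon} to make the lines so close that the derivative controls their distance. Finally we observe that this distance, once it starts to grow, keeps growing at a definite exponential rate.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\noindent\textbf{Step 1.} \emph{We can derive a family for which there are real numbers $\chi_1,\dots,\chi_{2n-1}$, independent of $N$ and $W$, with the following property. For each $W$ there are linear coordinates $(v_i)$ on the tangent space $E$ of $T^1X$ at $\dot\gamma_W(0)$ such that}
\begin{equation}\label{e:regular}
|D\varphi^tv|=e^{o(N)}\max_ie^{\chi_it}|v_i|\quad\text{for }v\in E,\ 0\le t\le\ell N.
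\end{equation}

Let $q_k$ be the inner product on $E$ obtained by pulling back the Sasaki metric by $D\varphi^{\ell k}$. The inner products on $E$ form a $\mathrm{CAT}(0)$ symmetric space, and $d(q_k,q_{k+1})\le B$ for a uniform constant $B$. Given $0<\eps<1$, let $\sigma_j$ be the maximum of $d(q_k,q_{k'})/(k'-k)$ over $0\le k<k'\le N$ with $k'-k\ge\eps^jN$. The sequence $\sigma_j$ is nondecreasing and bounded by $B$. So $\sigma_{j+1}\le\sigma_j+\eps$ for some $0\le j\le B/\eps$.

Let $k,k'$ realise $\sigma_j$, and put $N'=k'-k$. For $k\le i\le i'\le k'$ we have
\[
d(q_i,q_{i'})\le(\sigma_j+\eps)(i'-i)+B\eps N'.
\]
Write $i=k+\tau N'$, and let $m_\tau$ be the point at fraction $\tau$ of the geodesic from $q_k$ to $q_{k'}$. By the $\mathrm{CAT}(0)$ inequality,
\[
d(q_i,m_\tau)^2\le(1-\tau)d(q_i,q_k)^2+\tau d(q_i,q_{k'})^2-\tau(1-\tau)(\sigma_jN')^2=O(\eps)N'^2.
\]

Let $\eps$ tend to $0$ so slowly that $\log N$, and the two terms $o(N)$ in the definition of the given family, are $o(\eps^{B/\eps}N)$. There are at most $N^2$ pairs $(k,k')$. Keep only the words with the most likely pair, and pass to their subwords $\omega_{k+1}\cdots\omega_{k'}$. This is a shadowing family, and we rename $N'$ as $N$.

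A geodesic in the space of inner products has the form $\sum e^{2\chi_it}v_i^2$ in suitable coordinates. So \eqref{e:regular} holds with uniformly bounded numbers $\chi_i$ depending on $W$. We can round them to multiples of $1/N$, which leaves polynomially many possibilities, and keep the most likely one. Finally we pass to a subsequence along which the $\chi_i$ converge, and replace them by their limits. This changes only the term $o(N)$.

\smallskip
Choose $\chi>0$ not exceeding any of the positive $\chi_i$. Let $\Delta=o(N)$, with $\Delta\ge1$, bound the terms $o(N)$ in \eqref{e:shadow} and \eqref{e:regular}. Put $T=\sqrt{\Delta N}$ and $L=\lceil\sqrt{TN}\rceil$. Then $\Delta=o(T)$, $T=o(L)$ and $L=o(N)$.

\smallskip
\noindent\textbf{Step 2.} \emph{We can assume that any two words with the same first $jL$ letters, where $j\ge1$, satisfy}
\begin{equation}\label{e:depth}
d(\dot\gamma(t),\dot\gamma'(t))\le e^{-3bT}\quad\text{for }0\le t\le\ell jL.
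\end{equation}

For words with the same first $iL$ letters, the points $\gamma(\ell iL)$ are within $2\Delta$ of each other. Apply Lemma~\ref{lem:pigeon} to these points, for all $i\ge0$, with $s=4bT$. The probability drops by a factor $e^{-O(TN/L)}=e^{-o(N)}$. By convexity, $d(\gamma(t),\gamma'(t))\le e^{-4bT}$ on $[0,\ell jL]$. The distance between the tangent vectors is at most a uniform constant times $e^{-4bT}$, which gives \eqref{e:depth} for large $N$.

\smallskip
\noindent\textbf{Step 3.} \emph{The resulting family has the required property.}
\smallskip

Let $W,W'$ have the same first $k$ letters, and suppose that $\gamma\ne\gamma'$. Flowing for time $o(N)$ changes distances by a factor $e^{o(N)}$, so we can assume $k\ge L$. Put $f(t)=-\log d(\dot\gamma(t),\dot\gamma'(t))$. By Step 2, there is an integer $J$ with $\ell k-o(N)\le JT\le\ell k$ and $f\ge3bT$ on $[0,JT]$.

Let $t=jT$ with $0<j<J$, and let $v$ be the initial velocity of the shortest geodesic $[0,1]\to T^1X$ from $\dot\gamma(t)$ to $\dot\gamma'(t)$. For $|\tau|\le T$, the image of this geodesic under $\varphi^\tau$ has initial velocity $D\varphi^\tau v$, of length between $e^{-bT}|v|$ and $e^{-2bT}$. Its acceleration is at most $e^{bT}|v|^2\le e^{-2bT}|v|$. So for large $N$ the distance between its endpoints is within a factor $2$ of $|D\varphi^\tau v|$. By \eqref{e:regular}, on $[t-T,t+T]$ the function $f$ differs by $O(\Delta)$ from a minimum of affine functions with slopes $-\chi_i$.

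Such a minimum is concave, and each of its slopes is either nonnegative or at most $-\chi$. So it is nondecreasing on $[t-T,t]$, or it has slope at most $-\chi$ on $[t,t+T]$. Writing $f_j=f(jT)$, we obtain
\[
f_j\ge\min\{f_{j-1},\ f_{j+1}+\chi T\}-\Delta'\quad\text{for }0<j<J,
\]
where $\Delta'=O(\Delta)$. For large $N$ we have $\chi T>2\Delta'$. If $f_j<f_{j-1}-\Delta'$, then $f_{j+1}\le f_j-(\chi T-\Delta')<f_j-\Delta'$, and by induction all later steps drop by at least $\chi T-\Delta'$. Since $f_J\ge0$, for each $0\le j\le J$ we get
\[
f_j\ge\min\{f_0,\ \chi(J-j)T\}-J\Delta'.
\]
Here $J\Delta'=O(N\Delta/T)=o(N)$. Every $t\in[0,\ell k]$ is within $o(N)$ of one of the times $jT$, so $f(t)\ge\min\{f(0),\chi(\ell k-t)\}-o(N)$. This is the required inequality.
\end{proof}

\end{document}
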